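\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\tv}{\mathsf t}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[The Buckley--Leverett problem]{Well-posedness of the Buckley--Leverett problem with a curved initial interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Riemann problem for the Buckley--Leverett system in any dimension, for a smooth curved interface across which water enters oil. The solution is a shock attached to a centered rarefaction fan. It exists locally in time, and is unique among such waves, whenever the mobility ratio across the shock is less than one. The data need not be small or analytic, and the end-point mobility ratio may lie in the range where the Muskat model is ill-posed. Perturbations of the planar wave grow at most algebraically, over algebraically long times. For the standard relative permeabilities the threshold is sharp.
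\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
Without capillarity or gravity, the displacement of oil by water in a porous medium is governed by the Buckley--Leverett system:
\begin{subequations}\label{BL}
\begin{alignat}{2}
s_t+\dv(f(s)u)&=0\qquad&&\text{in }\T^n\times\R,\\
u=-\lambda(s)\nabla p,\quad \dv u&=0&&\text{in }\T^n\times\R,\\
u-e&\in L^2(\T^n\times\R),&&\\
s(x,y,0)&=s_L&&\text{for }y<h_0(x),\\
s(x,y,0)&=s_R\qquad&&\text{for }y>h_0(x).
\end{alignat}
\end{subequations}
Here $n\ge1$, $\T=\R/2\pi\mathbb Z$, and $e=(0,1)$ points along the channel. The unknowns are the water saturation $s$, the total velocity $u$ and the pressure $p$. The states $s_L>s_R$ are constant.

When $h_0$ is constant, \eqref{BL} is a scalar conservation law, solved by Buckley \& Leverett \cite{BL} and Welge \cite{Welge}. Its solution, a shock followed by an attached fan, is the basis of the theory of waterflooding. To our knowledge it has remained open whether this wave exists when $h_0$ is not constant. We construct it by adapting the kernel-free method that Cheng, Granero-Belinch\'on \& Shkoller \cite{CGS} introduced for the Muskat problem.

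\subsection{Darcy's law for two phases}
In terms of the relative permeabilities and viscosities, the total mobility is $\lambda=k_w/\mu_w+k_o/\mu_o$ and the fractional flow is $f=k_w/(\mu_w\lambda)$. Throughout, $f$ and $\lambda$ are smooth on $[s_R,s_L]$, with $\lambda>0$ and $f'\ge0$. We assume that Welge's tangent exists: for some $s_*\in(s_R,s_L)$,
\begin{equation}\label{welge}
\begin{gathered}
c_1:=f'(s_*)=\frac{f(s_*)-f(s_R)}{s_*-s_R},\qquad f''<0\ \text{ on }[s_*,s_L],\\
f(s)\le f(s_R)+c_1(s-s_R)\ \text{ on }[s_R,s_*].
\end{gathered}
\end{equation}
We put $c_0=f'(s_L)$, so that $0\le c_0<c_1$.

\subsection{Buckley--Leverett waves in a channel}
We label the level sets of $s$ by $z\in[-1,0]$, setting
$$
c(z)=c_1+(c_1-c_0)z,\qquad f'(S(z))=c(z),\qquad S(z)\in[s_*,s_L].
$$
We extend these functions by $(c,S)=(c_1,s_R)$ for $z>0$ and $(c,S)=(c_0,s_L)$ for $z<-1$, and we write $\ell(z)=\lambda(S(z))$. The cylinder $\T^n\times\R$ splits into three layers: the \emph{fan} $\{-1<z<0\}$ and two \emph{outer layers}. The \emph{front} is $\Gamma=\{z=0\}$. The function $c$ is continuous, while $\ell$ jumps only on $\Gamma$, from $\ell^-=\lambda(s_*)$ to $\ell^+=\lambda(s_R)$. Let $\cH^k$ be the space of functions that are $H^k$ on each layer, and let $\cH^\infty=\bigcap_k\cH^k$.

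The planar solution has level sets $y=H^\flat(z,t)$, where
$$
H^\flat=\varpi(z)+c(z)t,\qquad \varpi(z)=\max(z,0)+\min(z+1,0).
$$
Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,0]$ and $\|\chi'\|_{L^\infty}\|h_0\|_{L^\infty}\le\frac12$. Put $H_0=\varpi(z)+\chi(z)h_0(x)$. A continuous function $H(x,z,t)$ is \emph{admissible} on $[0,T]$ if $H(\cdot,0)=H_0$, if $H-H^\flat\in C^\infty([0,T];\cH^\infty)$, and if for some $C$
$$
H_z\ge C^{-1}\ \text{ in the outer layers},\qquad H_z\ge C^{-1}t\ \text{ in the fan}.
$$
For $t>0$ the map $\Psi(x,z)=(x,H(x,z,t))$ is then a bi-Lipschitz homeomorphism. We define $s$ by $s\circ\Psi=S(z)$, let $u$ be the solution of (\ref{BL}b,c), and set
$$
v=(v^x,v^y)=u\circ\Psi,\qquad N=(-\nabla_xH,1),\qquad q=v\cdot N.
$$
By Lemma \ref{expand} below, $v$ extends smoothly to $t=0$. A \emph{Buckley--Leverett wave} is an admissible $H$ such that
\begin{equation}\label{wave}
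H_t=c(z)\,q\quad\text{in each layer},\qquad q>0\quad\text{on }\Gamma\times[0,T].
\end{equation}
The values of $H$ in the outer layers serve only as coordinates.

\subsection{The stability conditions}
Let $u_0$ be the velocity determined by the initial saturation. We require water to enter oil at every point of the interface:
\begin{equation}\label{enter}
u_0\cdot(-\nabla h_0,1)>0\qquad\text{on }\{y=h_0(x)\}.
\end{equation}
This holds for all $h_0$ close to a constant, and for every $h_0$ if $\lambda(s_L)=\lambda(s_R)$.

There are two mobility ratios,
$$
M_{\rm end}=\frac{\lambda(s_L)}{\lambda(s_R)},\qquad M_f=\frac{\lambda(s_*)}{\lambda(s_R)}.
$$
Muskat's model replaces the wave by a single jump from $s_L$ to $s_R$, and it is ill-posed when $M_{\rm end}>1$ \cite{ST,SCH}. For \eqref{BL}, the counterpart of the Rayleigh--Taylor condition is
\begin{equation}\label{RT}
M_f<1.
\end{equation}

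\subsection{Prior results on the Buckley--Leverett system and related models}
The role of $M_f$ has long been known from linearized analysis and computation. See Hagoort \cite{Hag}, Chorin \cite{Cho}, Yortsos \& Huang \cite{YH} and King \& Dunayevsky \cite{KD}. Chang \& Kumar \cite{CK} give a recent linear analysis for two-component flow.

Nonlinear results are scarce. Schroll \& Tveito \cite{SchT} proved local existence for smooth saturations. Luckhaus \& Plotnikov \cite{LP} studied generalized solutions obtained by vanishing capillarity. Chemetov \& Neves \cite{CN} obtained weak solutions after regularizing Darcy's law. None of these works produces a curved shock. A single shock between two constant states is the Muskat problem, whose local theory is well developed \cite{CCG,CGS,NP,MP}.

For hyperbolic systems, curved shocks were constructed by Majda \cite{Maj} and curved centered fans by Alinhac \cite{Ali}. Their theorems do not cover \eqref{BL}, which contains an elliptic equation and whose shock is characteristic on one side. The closest result we know is that of Castro, Faraco \& Gebhard \cite{CFG}. They construct a centered fan for Otto's relaxation of the unstable Muskat problem. In their setting the mobility is constant, there is no shock, and the interface is analytic.

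\subsection{Well-posedness for curved interfaces}
There are three difficulties. The mobility varies in the bulk, so no contour equation is available. The fan has no smoothing, while the velocity is one derivative less regular than the front. Finally, $\nabla\lambda$ has size $1/t$, and the fan itself may be unstably stratified.

From \cite{CGS} we take the following strategy. The velocity is estimated in the bulk, on a fixed domain. The energy of the front appears as a boundary term, and the jump condition for the tangential velocity returns an extra half derivative. In \cite{CGS} the two-phase case requires small data. We avoid this by reflecting the velocity across the front before applying a classical div--curl identity. The half derivative gained is exactly what the fan needs.

We follow \cite{Ali} in using the level sets as unknowns (see also \cite{CFG}) and in correcting a formal expansion at $t=0$. After rescaling, errors grow by at most a fixed factor on each interval $[\tau,2\tau]$. An approximation of infinite order therefore absorbs the singularity at $t=0$.

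\section{Statement of the main theorems}

\begin{theorem}[Local well-posedness]\label{main}
Assume \eqref{welge} and \eqref{RT}, and let $h_0\in C^\infty(\T^n)$ satisfy \eqref{enter}. Then for some $T>0$ there is a unique Buckley--Leverett wave $H$ on $[0,T]$. The corresponding $(s,u)$ is a weak solution of \eqref{BL}, and it satisfies Kruzhkov's entropy inequalities.

Moreover, let $\varphi\in C^\infty(\T^n)$. For small $|\delta|$ the wave $H^\delta$ with data $h_0+\delta\varphi$ exists on $[0,T]$, and
\begin{equation}\label{lip}
\|H^\delta-H\|_{C^1([0,T];\cH^k)}\le C_k|\delta|\qquad\text{for every }k.
\end{equation}
\end{theorem}

No condition is placed on $M_{\rm end}$, or on the variation of $\lambda$ in the fan. The proof is completed in Section \ref{sec:main}. The next result concerns long times.

\begin{theorem}[Algebraic growth near the planar wave]\label{long}
Assume \eqref{welge} and \eqref{RT}. There are exponents $a>0$ and $a_k$, depending only on $f,\lambda,n$ and $k$, with the following property. For every $\varphi\in C^\infty(\T^n)$ and all small $|\delta|$, the wave with $h_0=\delta\varphi$ exists for $0\le t\le|\delta|^{-a}$, and
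$$
\|H(t)-H^\flat(t)\|_{\cH^k}\le C_k|\delta|(1+t)^{a_k}.
$$
\end{theorem}

The last theorem turns the known linear instability into a converse.

\begin{theorem}[Sharpness]\label{sharp}
Assume \eqref{welge}, $M_f>1$, and $\lambda'\ge0$ on $[s_*,s_L]$. Then there is $\varphi\in C^\infty(\T^n)$ with the following property. For no $T>0$ and no sequence $0\ne\delta\to0$ are there waves $H^\delta$ on $[0,T]$, with data $\delta\varphi$, that satisfy \eqref{lip} with $H=H^\flat$.
\end{theorem}

\begin{remark}
The standard model has $s_R=0$, $s_L=1$, $\lambda=Ms^2+(1-s)^2$ and $f=Ms^2/\lambda$, where $M=\mu_o/\mu_w$. Then \eqref{welge} holds, with
$$
s_*=(1+M)^{-1/2},\qquad M_f=2(1-s_*),\qquad M_{\rm end}=M,
$$
and $\lambda'>0$ on $[s_*,1]$. So Theorems \ref{main} and \ref{long} apply when $M<3$, and Theorem \ref{sharp} applies when $M>3$. For $1<M<3$ the Muskat model is ill-posed, but \eqref{BL} is well-posed.
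\end{remark}

\begin{remark}
Uniqueness is proved among Buckley--Leverett waves, not among all entropy solutions. We do not prove global existence, and we do not treat $M_f=1$.
\end{remark}

\subsection{Notation}
We write $\|\cdot\|_k$ for the norm of $\cH^k$ and $|\cdot|_r$ for the norm of $H^r(\Gamma)$. Norms in $C^k$ are also taken layer by layer. We set
$$
\tn{\eta}_k=\|\eta\|_k+|\eta|_k,\qquad \langle\eta\rangle_k=\|\eta\|_k+|\eta|_{k+1/2}.
$$
On $\Gamma$, $\jump{g}=g^+-g^-$ is the trace from above minus the trace from below. The tangent vectors are $\tv_i=(e_i,\partial_iH)$ for $1\le i\le n$, and repeated indices are summed. For a vector field $V$, $\curl V=(\partial_\mu V_\nu-\partial_\nu V_\mu)_{\mu<\nu}$. A function is \emph{flat} if it is $O(t^m)$ in $\cH^k$ for all $m$ and $k$, together with all its time derivatives. We fix an integer $k_0>\frac{n+1}2+2$ and put $k_1=k_0+1$.

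\section{The ALE and semi-ALE formulations}

\subsection{The semi-ALE formulation}
For a given saturation, (\ref{BL}b,c) has a unique solution $u$. To see this, subtract from $p$ a function of $y$ with slopes $-1/\lambda(s_L)$ and $-1/\lambda(s_R)$ at the two ends, and apply the Lax--Milgram theorem. The pulled-back pressure $P=p\circ\Psi$ is continuous, and
\begin{subequations}\label{semi}
\begin{align}
\ell\nabla_xP+v^x+v^y\nabla_xH&=0,\\
\ell P_z+H_zv^y&=0,\\
\dv J&=0,\qquad J:=(H_zv^x,\,q).
\end{align}
\end{subequations}
The last equation holds in distributions on the whole cylinder, so $q$ is continuous. The field $J=H_z(\nabla\Psi)^{-1}v$ is the semi-ALE velocity of \cite{CGS}. Eliminating $v$ gives
\begin{equation}\label{ell}
\dv(\cA\nabla P)=0,\qquad \cA=\ell H_z(\nabla\Psi)^{-1}(\nabla\Psi)^{-T}.
\end{equation}

\subsection{The ALE formulation}
The map $\Psi$ will have too little regularity for \eqref{ell} to be used at top order, so we work with $v$ itself. In each layer, the equations $\dv u=0$ and $\curl(u/\lambda)=0$ take the form
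\begin{equation}\label{ale}
A^\mu(\nabla H)\partial_\mu v+B(z,\nabla H)v=0,
\end{equation}
where $A^\mu(\nabla H)\partial_\mu v=(\dv u,\curl u)\circ\Psi$. The coefficients are smooth for $H_z>0$. The coefficient of $\partial_z$ is $A^zv=(N\cdot v,N\wedge v)/H_z$, and it is injective.

By the continuity of $P$ and $q$, the field $v$ is continuous across $z=-1$, and
\begin{equation}\label{jumps}
\jump{v\cdot N}=0,\qquad \jump{v\cdot\tv_i/\ell}=0\qquad\text{on }\Gamma.
\end{equation}

\subsection{Waves are entropy solutions}\label{sec:entropy}
In the fan, \eqref{wave} says that $s_t+f'(s)u\cdot\nabla s=0$. The saturation is continuous across the rear edge of the fan. On the front, $H_t=c_1q$ is the Rankine--Hugoniot condition, by \eqref{welge}. For a constant $\sigma$, the distribution
$$
\partial_t|s-\sigma|+\dv\big(\operatorname{sgn}(s-\sigma)(f(s)-f(\sigma))u\big)
$$
is therefore a measure on the front. It vanishes unless $s_R<\sigma<s_*$. In that case its density with respect to $dx\,dt$ is
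$$
2q\big(f(\sigma)-f(s_R)-c_1(\sigma-s_R)\big)\le0.
$$

\section{The approximate solution}

\begin{lemma}\label{expand}
If $H$ is admissible, then $v-e\in C^\infty([0,T];\cH^\infty)$. The $j$-th Taylor coefficient $q_j$ of $q$ at $t=0$ depends only on the coefficients $H_0,\dots,H_j$ of $H$. In the fan, $q_0$ is independent of $z$ and equals the flux in \eqref{enter}. If $H$ depends smoothly on a parameter, then so does $v$.
\end{lemma}

\begin{proof}
\emph{The formal series.} We look for $P\sim\sum t^jP_j$ and $v\sim\sum t^jv_j$ solving \eqref{semi}. Each $P_j$ is to be continuous, and each coefficient $J_j$ of $J$ is to be divergence free on the cylinder.

In the fan, $\partial_zH_0=0$. Hence (\ref{semi}b,c) express $\partial_zP_j$ and $\partial_zq_j$ through $H_1,\dots,H_j$ and $v_0,\dots,v_{j-1}$, and $\partial_zq_j$ is a divergence in $x$. Integration in $z$ gives the differences of $P_j$ and of $q_j$ between $z=0$ and $z=-1$.

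The map $(x,H_0)$ sends the outer layers onto the two sides of the graph of $h_0$. There the equations of order $j$ form a transmission problem with constant mobilities $\lambda(s_L)$ and $\lambda(s_R)$. For $j=0$ both jumps vanish, and the solution is $u_0$. For $j\ge1$ the interior source is the divergence of a known $H^\infty$ field, the jump of $P_j$ is known, and the jump of the flux is a known divergence in $x$. The Lax--Milgram theorem and elliptic regularity give a unique $\nabla P_j\in H^\infty$.

This determines $P_j$, up to a constant, and $q_j$ in the fan. There (\ref{semi}a) and the definition of $q$ prescribe the tangential and normal components of $v_j$.

\emph{The remainder.} Let $P^m$, $v^m$ and $J^m$ be the sums over $j\le m$. Since $(\nabla\Psi)^{-1}=O(1/t)$, we have $J^m+\cA\nabla P^m=O(t^m)$ in every $\cH^k$. Each time derivative lowers the exponent by at most one. Moreover,
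$$
\dv\big(\cA\nabla(P-P^m)\big)=-\dv(J^m+\cA\nabla P^m).
$$
The matrices $\cA^{\pm1}$ and their derivatives are bounded by powers of $1/t$. We apply Lemma \ref{trans} to this equation and, inductively, to its time derivatives. This yields
$$
\|\partial_t^i(v-v^m)\|_k\le C_{i,k,m}\,t^{m-C(i,k)}.
$$
Since $m$ is arbitrary, $v$ is smooth up to $t=0$, with Taylor coefficients $v_j$. Derivatives with respect to a parameter are treated in the same way.
\end{proof}

The first half of this proof uses only the sequence $(H_j)$. We may therefore define that sequence recursively by
\begin{equation}\label{rec}
(j+1)H_{j+1}=c\,q_j,\qquad j\ge0.
\end{equation}
Each $H_j$ is continuous, and $H_1-c,H_2,H_3,\dots$ belong to $\cH^\infty$. Borel's lemma gives a continuous $H^a$ with this Taylor series and with $H^a-H^\flat\in C^\infty([0,1];\cH^\infty)$.

By \eqref{enter}, $\partial_zH_1=(c_1-c_0)q_0>0$ in the fan. Hence on some interval $[0,T_0]$ the function $H^a$ is admissible, and its flux $q^a$ is positive on $\Gamma$. By Lemma \ref{expand} and \eqref{rec},
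\begin{equation}\label{flat}
r^a:=H^a_t-c\,q^a\quad\text{is flat}.
\end{equation}

\section{Estimates on one time interval}\label{sec:window}
In this section $t\in[1,2]$, and $x$ ranges over a torus of side $2\pi L$ with $L\ge1$. No constant depends on $L$.

A \emph{background} is a continuous $\bar H$ with $\bar H-H^\flat\in C^\infty([1,2];\cH^\infty)$ whose velocity $\bar v$ and flux $\bar q$ satisfy, for some constants $B_k$,
$$
\bar H_z\ge B_0^{-1},\qquad \bar q|_\Gamma\ge B_0^{-1},\qquad
\|(\nabla\bar H,\bar v)\|_{C^k}+\|\partial_t(\nabla_x\bar H,\bar v)\|_{C^k}\le B_k .
$$
Its residual is $r=\bar H_t-c\bar q$.

\begin{proposition}\label{window}
Assume \eqref{RT}. There are $\delta_*>0$ and constants $K_k$, depending only on $f,\lambda,n$ and the sequence $(B_j)$, such that the following holds. Let $\eta_1\in\cH^\infty$ be continuous, with
$$
\tn{\eta_1}_{k_1}+\sup_t\|r\|_{k_1}\le\delta_*.
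$$
Then $H_t=cq$ has a continuous solution $H=\bar H+\eta$ with $\eta\in C^1([1,2];\cH^\infty)$ and $\eta(1)=\eta_1$. Every such solution satisfies $H_z\ge(2B_0)^{-1}$, $q|_\Gamma\ge(2B_0)^{-1}$ and
\begin{equation}\label{stab}
\sup_t\tn{\eta}_k\le K_k\big(\tn{\eta_1}_k+\sup_t\|r\|_k\big)\qquad\text{for all }k\ge k_1.
\end{equation}
\end{proposition}

\subsection{The approximate $\kappa$-problem}
Let $w=v-\bar v$, so that $q-\bar q=w\cdot\bar N-v^x\cdot\nabla_x\eta$. For $0\le\kappa\le1$ we consider
\begin{equation}\label{kappa}
\eta_t-\kappa\Delta_x\eta=F(t,\eta):=c\,(w\cdot\bar N-v^x\cdot\nabla_x\eta)-r.
\end{equation}
When $\kappa=0$, this is the equation $H_t=cq$.

\subsection{$\kappa$-independent estimates}
We assume that $\eta\in\cH^\infty$ is continuous and that
\begin{equation}\label{boot}
\langle\eta\rangle_{k_0}\le\delta_1,
\end{equation}
where $\delta_1$ is small and will not depend on $k$. In particular $\|\eta\|_{C^2}\le C\delta_1$. Below, $C$ is independent of $k$, while $C_k$ may depend on $k$.

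\subsubsection{The $L^2$ estimate for the velocity}
By \eqref{ell},
$$
\dv\big(\cA\nabla(P-\bar P)\big)=-\dv\big((\cA-\bar\cA)\nabla\bar P\big).
$$
Lemma \ref{trans} shows that $w\in\cH^\infty$ and that
\begin{equation}\label{L2}
\|w\|_0\le C\|\eta\|_1.
\end{equation}

\subsubsection{The differentiated equations}
Let $k\ge k_0$, and let $\partial^\alpha$ be a derivative in $x$ of order $k-1$. Put
$$
V=\partial^\alpha w,\qquad \zeta=\partial^\alpha\eta|_\Gamma,\qquad
\cR_k=(1+\|w\|_{C^1})\|\eta\|_k+\|w\|_{k-1}.
$$
Subtracting the two copies of \eqref{ale} gives
\begin{equation}\label{diff}
\bar A^\mu\partial_\mu w=-(A^\mu-\bar A^\mu)\partial_\mu(w+\bar v)-Bw-(B-\bar B)\bar v.
\end{equation}
We apply $\partial^\alpha$. The only top-order term on the right is $(A^\mu-\bar A^\mu)\partial_\mu V$. All other terms and all commutators are bounded in $L^2$ by $C_k\cR_k$, by \eqref{moser}.

The field $V$ is continuous across $z=-1$. Hence $V\circ\bar\Psi^{-1}$ belongs to $H^1$ on each side of the graph of $\bar H|_\Gamma$, and Lemma \ref{divcurl} applies to it. The quantity $\cD$ of that lemma satisfies
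\begin{equation}\label{D}
\cD\le C\delta_1\|V\|_1+C_k\cR_k.
\end{equation}

On $\Gamma$, \eqref{jumps} gives
\begin{equation}\label{jw}
\jump{w\cdot\bar N}=\jump{v^x}\cdot\nabla_x\eta,\qquad
\jump{w\cdot\bar\tv_i/\ell}=-\jump{v^y/\ell}\,\partial_i\eta.
\end{equation}
The vector $\jump{\bar v/\ell}$ is parallel to $\bar N$, and its product with $\bar N$ is $\bar q\jump{1/\ell}$. Therefore
\begin{equation}\label{omega}
\omega:=-\jump{\bar v^y/\ell}=\Big(\frac1{\ell^-}-\frac1{\ell^+}\Big)\frac{\bar q}{|\bar N|^2}\ge C^{-1}.
\end{equation}
This lower bound is the only use of \eqref{RT}.

Applying $\partial^\alpha$ to \eqref{jw}, we find, in the notation of Lemma \ref{divcurl},
\begin{equation}\label{X}
X_0=\jump{\bar v^x}\cdot\nabla\zeta+G_0,\qquad X_i=\omega\,\partial_i\zeta+G_i.
\end{equation}
The errors $G$ satisfy
\begin{equation}\label{G}
|G|_{1/2}\le C\|w\|_{C^1}|\nabla\zeta|_{1/2}+C\delta_1\|V\|_1+C_k\cR_k.
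\end{equation}
Indeed, the first two terms bound the products $w\nabla\zeta$ and $V\nabla_x\eta$. The other products are traces of functions whose $\cH^1$ norm is at most $C_k\cR_k$. When a factor comes from the background this is immediate. Otherwise, after one further derivative, the product has the form $\partial^\beta(\nabla w)\,\partial^{\beta'}(\nabla^2\eta)$ with $|\beta|+|\beta'|\le k-2$, and \eqref{moser} applies.

\subsubsection{The elliptic estimates}
For small $\delta_1$, \eqref{dca}, \eqref{D}, \eqref{X} and \eqref{G} give
\begin{equation}\label{V}
\|V\|_1\le C(1+\|w\|_{C^1})|\nabla\zeta|_{1/2}+C_k\cR_k.
\end{equation}
Since $A^z$ is injective, \eqref{diff} can be solved for $\partial_zw$. Induction on the number of $z$-derivatives then gives
$$
\|w\|_k\le C_k\sum_\alpha\|\partial^\alpha w\|_1+C_k\cR_k.
$$
We interpolate $\|w\|_{k-1}$ between $\|w\|_k$ and \eqref{L2}, and obtain
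$$
\|w\|_k\le C_k(1+\|w\|_{C^1})\langle\eta\rangle_k.
$$
Taking $k=k_0$ and using \eqref{boot}, we conclude that
\begin{equation}\label{w}
\|w\|_{C^1}\le C\delta_1,\qquad \|w\|_k\le C_k\langle\eta\rangle_k\quad(k\ge k_0).
\end{equation}
In particular, $H_z$ and $q|_\Gamma$ are at least $(2B_0)^{-1}$.

From now on let $k\ge k_1$. The trace theorem gives $\langle\eta\rangle_{k-1}\le C_k\|\eta\|_k$, so $\cR_k\le C_k\|\eta\|_k$. Thus \eqref{D}, \eqref{G} and \eqref{V} yield
\begin{equation}\label{err}
\cD+|G|_{1/2}\le C\delta_1|\nabla\zeta|_{1/2}+C_k\|\eta\|_k.
\end{equation}

\subsubsection{The energy estimate for the front}
Suppose now that $\eta$ solves \eqref{kappa}. On the two sides of $\Gamma$,
$$
w^\pm\cdot\bar N=c_1^{-1}(\eta_t-\kappa\Delta_x\eta+r)+v^{x,\pm}\cdot\nabla_x\eta.
$$
We divide by $\ell^\pm$, add the two identities, and apply $\partial^\alpha$. This gives
\begin{equation}\label{Xs}
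X_*=\beta_*(\zeta_t-\kappa\Delta\zeta+\partial^\alpha r)+b\cdot\nabla\zeta+G_*,
\end{equation}
where
$$
\beta_*=\frac1{c_1}\Big(\frac1{\ell^+}+\frac1{\ell^-}\Big),\qquad
b=\frac{\bar v^{x,+}}{\ell^+}+\frac{\bar v^{x,-}}{\ell^-}.
$$
The error $G_*$ consists of the same kinds of products as before. It obeys \eqref{err}, and we include it in $G$.

Define
$$
\mathcal E_\alpha=\int_\Gamma\omega\gamma^{ij}\partial_i\zeta\,\partial_j\zeta\,dx,
$$
where $(\gamma^{ij})$ is the inverse of $(\bar\tv_i\cdot\bar\tv_j)$. By \eqref{omega}, $\mathcal E_\alpha$ is comparable to $|\nabla\zeta|_0^2$. The matrix $\omega\gamma^{ij}$ is symmetric and positive, with bounded derivatives. Integration by parts therefore gives
$$
\int_\Gamma\omega\gamma^{ij}\partial_i\zeta\,\partial_j\big(\beta_*\zeta_t-\beta_*\kappa\Delta\zeta+b\cdot\nabla\zeta\big)dx
\ge\frac{\beta_*}2\frac{d\mathcal E_\alpha}{dt}-C|\nabla\zeta|_0^2 .
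$$
Inserting \eqref{X} and \eqref{Xs} into \eqref{dcb}, we obtain
\begin{multline*}
\frac{\beta_*}2\frac{d\mathcal E_\alpha}{dt}+C^{-1}\Big(\sum_{i=1}^n|X_i|_{1/2}^2+|X_*|_{1/2}^2\Big)\\
\le C\cD^2+C|\nabla\zeta|_0^2+C|\nabla\zeta|_{1/2}\big(|G|_{1/2}+\|r\|_k\big)+C|G|_{1/2}|X_*|_{1/2}.
\end{multline*}
The tangential identity in \eqref{X}, together with \eqref{omega}, supplies the extra half derivative:
$$
|\nabla\zeta|_{1/2}\le C\sum_{i=1}^n|X_i|_{1/2}+C|G|_{1/2}.
$$
By \eqref{err} and Young's inequality, for $\delta_1$ small independently of $k$,
\begin{equation}\label{front}
\frac{d\mathcal E_\alpha}{dt}+C^{-1}|\nabla\zeta|_{1/2}^2\le C_k\big(\tn{\eta}_k^2+\|r\|_k^2\big).
\end{equation}

\subsubsection{The energy estimate in the bulk}
The transport and the diffusion in \eqref{kappa} act only in $x$, so they produce no boundary terms in any layer. We apply all derivatives of order at most $k$ and use \eqref{moser} and \eqref{w}. This gives
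\begin{equation}\label{bulk}
\frac d{dt}\|\eta\|_k^2\le C_k\|\eta\|_k\big(\|\eta\|_k+|\eta|_{k+1/2}+\|r\|_k\big).
\end{equation}
We add \eqref{bulk} to the sum of \eqref{front} over $\alpha$. The term containing $|\eta|_{k+1/2}$ is absorbed by the dissipation in \eqref{front}. The quantity $\|\eta\|_k^2+\sum_\alpha\mathcal E_\alpha$ is comparable to $\tn{\eta}_k^2$, so Gronwall's inequality gives \eqref{stab} for as long as \eqref{boot} holds.

Since $\langle\eta\rangle_{k_0}\le C\tn{\eta}_{k_1}$, we can choose $\delta_*$ so that \eqref{stab} implies $\langle\eta\rangle_{k_0}\le\delta_1/2$. By continuity, \eqref{boot} and \eqref{stab} then hold throughout the interval of existence, uniformly in $\kappa\in[0,1]$.

\subsection{The construction of solutions}
Fix $\kappa>0$. The function $F=c(q-\bar q)-r$ is continuous across the interfaces between the layers. Under \eqref{boot}, estimates \eqref{w} and \eqref{moser} give
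$$
\big\langle(1-\Delta_x)^{-1/2}F(t,\eta)\big\rangle_k\le C_k\big(\langle\eta\rangle_k+\|r\|_k\big),\qquad k\ge k_0.
$$
Here we have written the top-order term as
$$
v^x\cdot\nabla_x\partial^\beta\eta=\dv_x(v^x\partial^\beta\eta)-(\dv_xv^x)\,\partial^\beta\eta.
$$
The operator $e^{\kappa t\Delta_x}$ is a contraction for $\langle\cdot\rangle_k$. For $t\le1$, the operator $(1-\Delta_x)^{1/2}e^{\kappa t\Delta_x}$ has norm at most $C_\kappa t^{-1/2}$.

Suppose that $\langle\eta(t_1)\rangle_{k_0}\le\delta_1/2$. For $\theta>0$, extend $\eta$ by $\eta(t_1)$ to earlier times, and solve
$$
\eta(t)=e^{\kappa(t-t_1)\Delta_x}\eta(t_1)+\int_{t_1}^te^{\kappa(t-t')\Delta_x}F\big(t',\eta(t'-\theta)\big)\,dt'
$$
in steps of length $\theta$. Condition \eqref{boot} persists for a time that does not depend on $\theta$ or $t_1$. On that interval, the singular Gronwall inequality bounds every $\langle\eta\rangle_k$ uniformly in $\theta$, and the equation then bounds $\eta_t$.

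As $\theta\to0$, a subsequence converges locally with all its spatial derivatives. The velocities converge as well, because they are bounded in $e+\cH^\infty$ and (\ref{BL}b,c) has a unique solution. The limit solves \eqref{kappa}. It lies in $C^1$ with values in $\cH^\infty$, since $v$ depends continuously on $H$ by Lemma \ref{trans}.

The $\kappa$-independent estimates restore the bound $\delta_1/2$, so finitely many repetitions reach $t=2$. The same compactness argument lets $\kappa\to0$. This proves Proposition \ref{window}. Note that the construction preserves any period in $x$ shared by $\bar H$ and $\eta_1$.

\section{Proof of Theorem \ref{main}: Local well-posedness}\label{sec:main}

\subsection{The scaling}
For $\tau>0$, let $\sigma_\tau(z)=z+(\tau-1)\varpi(z)$. This map fixes the fan and dilates the outer layers by the factor $\tau$. Set
$$
H^\tau(x,z,t)=\tau^{-1}H(\tau x,\sigma_\tau(z),\tau t),\qquad 1\le t\le2.
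$$
Perturbations $\eta$ are rescaled in the same way. Velocities and residuals are rescaled without the factor $\tau^{-1}$. We take $L$ to be the least integer multiple of $1/\tau$ that is at least $1$.

This scaling preserves \eqref{semi}, \eqref{wave} and $H^\flat$. Rescaled and original norms differ by at most powers of $\tau$ and $1/\tau$. Norms at the scales $\tau$ and $2\tau$ differ by at most a factor $C_k$.

Suppose that $H$ is admissible on $[0,T]$ and that $q>0$ on $\Gamma$. Then for $0<\tau\le T/2$ the functions $H^\tau$ are backgrounds, with constants $B_k$ independent of $\tau$. Indeed, $v$ is smooth up to $t=0$ by Lemma \ref{expand}. In the fan, $H_z/t$ is smooth and positive, and $H^\tau_z$ is $t$ times this function, evaluated at $(\tau x,z,\tau t)$.

\subsection{Existence}
We use $H^a$ as the background. Let $T\le T_0$ and $t_j=2^{-j}T$. For a large integer $I$, we start at time $t_I$ with $\eta=0$. We then apply Proposition \ref{window} with $\tau=t_j$, for $j=I,I-1,\dots,1$.

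Write $e_j^k=\tn{\eta^{t_j}(\cdot,1)}_k$. By \eqref{stab} and \eqref{flat}, for every $m$,
\begin{equation}\label{iter}
e_{j-1}^k+\sup_{[1,2]}\tn{\eta^{t_j}}_k\le A_k\big(e_j^k+C_{k,m}t_j^m\big).
\end{equation}
The constant $A_k$ does not depend on $m,j,I$ or $T$. If $2^m\ge2A_k$, then
\begin{equation}\label{sum}
e_j^k\le C_{k,m}\sum_{i>j}A_k^{i-j}t_i^m\le C_{k,m}t_j^m.
\end{equation}
We first take $k=k_1$, fix such an $m$, and choose $T$ with $2C_{k_1,m}T^m\le\delta_*$. By induction, the smallness hypothesis of Proposition \ref{window} holds at every step. Hence the solution exists on $[t_I,T]$, and \eqref{iter} and \eqref{sum} hold for all $k\ge k_1$ and all large $m$.

Letting $I\to\infty$ along a subsequence, we obtain a solution $H=H^a+\eta$ of \eqref{wave} on $(0,T]$, with
$$
\|\eta(t)\|_k=O(t^m)\qquad\text{for all }k\text{ and }m.
$$
Suppose that the time derivatives of $\eta$ up to order $i$ are bounded in each $\cH^k$ by a power of $1/t$. Lemma \ref{trans}, applied to the time derivatives of \eqref{ell}, gives such bounds for $\partial_t^i(v-e)$. Equation \eqref{wave} then gives them for $\partial_t^{i+1}\eta$. Thus all time derivatives have polynomial bounds, and interpolation in $t$ on the intervals $[t/2,t]$ shows that $\eta$ is flat.

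It follows that $H$ is a Buckley--Leverett wave. By Section \ref{sec:entropy}, it defines an entropy solution of \eqref{BL}.

\subsection{Uniqueness}
Let $H$ and $\tilde H$ be two waves on $[0,T]$ with the same data. By Lemma \ref{expand}, the Taylor coefficients of both satisfy \eqref{rec}. Hence $\eta=\tilde H-H$ is flat.

We use $H$ as the background, so that $r=0$. Fix $k=k_1$ and $m$ with $2^m\ge2A_k$. Then $A_k^ie_i^k\to0$ as $i\to\infty$. For large $i$, \eqref{stab} therefore applies on each interval from $t_i$ up to $T$, and it gives
$$
\sup_{[1,2]}\tn{\eta^{t_j}}_k\le A_k^{i}e_i^k\qquad(1\le j\le i).
$$
Letting $i\to\infty$ shows that $\eta=0$.

\subsection{Dependence on the data}\label{sec:dep}
Let $H$ be any wave on $[0,T]$. For the data $h_0+\delta\varphi$, with the same $\chi$, the coefficients \eqref{rec} are smooth in $\delta$. Choose a Borel sum $\hat H^\delta$ that is smooth in $(\delta,t)$, and put
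$$
H^{a,\delta}=H+\hat H^\delta-\hat H^0.
$$
This function has the same Taylor series as $\hat H^\delta$. For small $|\delta|$ it is admissible on $[0,T]$, with uniform background constants.

By Lemma \ref{expand}, its residual is smooth in $(\delta,t)$ and flat in $t$. The residual vanishes when $\delta=0$, so it is $O(|\delta|t^m)$ in each $\cH^k$. We repeat the existence proof with $C_{k,m}$ replaced by $C_{k,m}|\delta|$. Smallness now comes from $\delta$, and $T$ need not be reduced. We obtain $\|\eta\|_k=O(|\delta|t^m)$. By \eqref{kappa} and \eqref{w}, the same bound holds for $\eta_t$. This proves \eqref{lip} and completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{long}: Algebraic growth}
We apply Section \ref{sec:dep} to $H^\flat$ on $[0,1]$. The wave with data $\delta\varphi$ exists up to $t=1$, and $\eta=H-H^\flat$ satisfies $\tn{\eta(1)}_k\le C_k|\delta|$.

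Next we apply Proposition \ref{window} with $\tau=2^j$, for $j=0,1,2,\dots$. The background is always $H^\flat$, with $r=0$ and $L=1$, and the period $2\pi/\tau$ is preserved. Hence there are constants $A_k\ge2$, depending only on $f,\lambda,n$ and $k$, such that
$$
\sup_{[1,2]}\tn{\eta^{2^j}}_k\le C_k|\delta|A_k^{j+1}
$$
for as long as $C_{k_1}|\delta|A_{k_1}^j\le\delta_*$. For small $|\delta|$, this range includes all $j$ with $2^j\le|\delta|^{-a}$, where $a=(2\log_2A_{k_1})^{-1}$. Returning to the original variables costs a fixed power of $2^j$ for each $k$, and the theorem follows.

\section{Proof of Theorem \ref{sharp}: Sharpness}
Let $\hat\varphi(\xi)=e^{-\sqrt{|\xi|}}$ for $\xi\in\mathbb Z^n$, and suppose that the waves $H^\delta$ exist. Along a subsequence, $(H^\delta-H^\flat)/\delta$ converges locally to a function $\eta$. This function is Lipschitz in time with values in each $\cH^k$, and $\eta(0)=\varphi$ in the fan. For $t>0$, Lemma \ref{trans} bounds the difference quotients of $\nabla P$ and $v$. So we may pass to the linearization of \eqref{semi} and \eqref{wave}.

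Fix $\xi\ne0$. Let $\hat\eta$, $\pi$ and $Q$ be the Fourier coefficients of the variations of $H$, $P$ and $q$. With primes denoting derivatives in $y=H^\flat(z,t)$, the linearized equations are
$$
Q'=-|\xi|^2(\ell\pi+\hat\eta),\qquad \ell\pi'+\hat\eta'+Q=0,\qquad \hat\eta_t=cQ,
$$
where $\hat\eta_t$ is taken at fixed $z$. All three unknowns are continuous in $y$. Eliminating $\pi$ gives
$$
-(Q'/\ell)'+|\xi|^2Q/\ell=|\xi|^2\hat\eta\,(1/\ell)'\qquad\text{in }\mathcal D'(\R).
$$
Under our hypotheses $(1/\ell)'$ is a nonnegative measure on the closed fan. It has the atom $1/\ell^+-1/\ell^->0$ at the front.

The Green function $\mathcal G$ of the operator on the left is positive, and
$$
\mathcal G\le\frac{\max\lambda}{2|\xi|},\qquad \mathcal G(y,y)\ge\frac{\min\lambda}{2|\xi|}.
$$
Both bounds follow from the fact that $1/\mathcal G(y,y)$ is the minimum of $\int(\phi'^2+|\xi|^2\phi^2)/\ell$ over functions with $\phi(y)=1$.

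Thus $\hat\eta$ solves a linear differential equation in $C([-1,0])$, whose operator is uniformly bounded and preserves positivity. Its initial value is $\hat\varphi(\xi)>0$, so $\hat\eta\ge0$. Keeping only the contribution of the atom, we find that on the front
$$
\hat\eta_t\ge\vartheta|\xi|\hat\eta,\qquad \vartheta=\frac{c_1\min\lambda}2\Big(\frac1{\ell^+}-\frac1{\ell^-}\Big)>0.
$$
Hence $\hat\eta\ge e^{\vartheta|\xi|t-\sqrt{|\xi|}}$ on $\Gamma$. For $t>0$ this contradicts $\eta(t)|_\Gamma\in L^2$.

\appendix
\section{Auxiliary results}

\subsection{Products}
On each layer we use the Sobolev and trace inequalities, and Moser's inequality
\begin{equation}\label{moser}
\|\partial^\beta g\,\partial^{\beta'}\tilde g\|_0\le C_k\big(\|g\|_{L^\infty}\|\tilde g\|_k+\|\tilde g\|_{L^\infty}\|g\|_k\big),\qquad|\beta|+|\beta'|\le k,
\end{equation}
together with its usual consequences for commutators and compositions. We also use that $C^1$ functions are multipliers on $H^{1/2}$. The constants are uniform for $L\ge1$.

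\subsection{A transmission estimate}
\begin{lemma}\label{trans}
Let $\cA$ be symmetric and smooth on each closed layer. Suppose that $\cA\ge\Lambda^{-1}$ and $\|\cA\|_{C^k}\le\Lambda$, where $\Lambda\ge1$. If $\nabla Q\in L^2$ and $\dv(\cA\nabla Q-\mathcal F)=0$ in distributions on the cylinder, then
$$
\|\nabla Q\|_k\le C_k\Lambda^{C_k}\|\mathcal F\|_k.
$$
\end{lemma}
\begin{proof}
Gradients of test functions are dense among $L^2$ gradients on the cylinder. This is clear for the average in $x$, and it follows from Poincar\'e's inequality for the remainder. So we may test the equation with $Q$, which gives the case $k=0$. Difference quotients give the derivatives in $x$. Solving the equation for $Q_{zz}$ in each layer gives the others.
\end{proof}

\subsection{A div--curl estimate across a graph}
Let $\Sigma$ be the graph of a function $\bar h(x)$ whose derivatives of positive order are bounded. Let $\Omega^\pm$ be the regions above and below it. Set $\bar N=(-\nabla\bar h,1)$, $\bar\tv_i=(e_i,\partial_i\bar h)$ and $(\gamma^{ij})=(\bar\tv_i\cdot\bar\tv_j)^{-1}$. For a vector field $V\in H^1(\Omega^+\cup\Omega^-)$, define
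\begin{gather*}
\cD=\|\dv V\|_{L^2}+\|\curl V\|_{L^2}+\|V\|_{L^2}\qquad(\text{norms on }\Omega^+\cup\Omega^-),\\
X_0=\jump{V\cdot\bar N},\qquad X_i=\jump{V\cdot\bar\tv_i/\ell},\qquad
X_*=\frac{V^+\cdot\bar N}{\ell^+}+\frac{V^-\cdot\bar N}{\ell^-}.
\end{gather*}

\begin{lemma}\label{divcurl}
With $C$ depending only on $n$, $\ell^\pm$ and $\|\nabla\bar h\|_{C^3}$,
\begin{gather}
\|V\|_{H^1(\Omega^+\cup\Omega^-)}\le C\Big(\cD+\sum_{i=0}^n|X_i|_{1/2}\Big),\label{dca}\\
\int\gamma^{ij}X_i\,\partial_jX_*\,dx+C^{-1}\Big(\sum_{i=1}^n|X_i|_{1/2}^2+|X_*|_{1/2}^2\Big)\le C\cD^2.\label{dcb}
\end{gather}
\end{lemma}

\begin{proof}
Let $\nu=\bar N/|\bar N|$, extended to be constant along normal lines. Let $\rho$ be the signed distance to $\Sigma$, and let $\{|\rho|<\rho_0\}$ be a tubular neighbourhood of $\Sigma$.

\emph{Away from $\Sigma$.} Let $\varrho=\min(|\rho|,\rho_0)$. The field $\varrho V$ belongs to $H^1$ of the whole cylinder, so
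$$
\|\nabla(\varrho V)\|_{L^2}^2=\|\dv(\varrho V)\|_{L^2}^2+\|\curl(\varrho V)\|_{L^2}^2.
$$
Therefore
\begin{equation}\label{int}
\|\varrho\nabla V\|_{L^2}\le C\cD.
\end{equation}

\emph{An identity on $\Omega^+$.} For smooth fields $Y$ we have
$$
|\nabla Y|^2=|\dv Y|^2+|\curl Y|^2+\dv\big((Y\cdot\nabla)Y-Y\dv Y\big).
$$
On $\Sigma$, with $Y_{\tan}$ and $Y_\nu$ the tangential and normal parts of $Y$,
$$
\nu\cdot\big((Y\cdot\nabla)Y-Y\dv Y\big)=Y_{\tan}\cdot\nabla_\Sigma Y_\nu-Y_\nu\dv_\Sigma Y_{\tan}+O(|Y|^2).
$$
We integrate over $\Omega^+$, whose outward normal is $-\nu$, and then integrate by parts on $\Sigma$. The term $\int_\Sigma|Y|^2$ is absorbed by the trace inequality. By density, every $Y\in H^1(\Omega^+)$ satisfies
\begin{multline}\label{gaff}
\tfrac12\|Y\|_{H^1(\Omega^+)}^2+2\int\gamma^{ij}(Y\cdot\bar\tv_i)\,\partial_j(Y\cdot\bar N)\,dx\\
\le C\big(\|\dv Y\|_{L^2}^2+\|\curl Y\|_{L^2}^2+\|Y\|_{L^2}^2\big).
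\end{multline}

\emph{Reflection.} Let $\iota$ be the map $\rho\mapsto-\rho$ along normal lines, and let $\mathsf R=I-2\nu\otimes\nu$. Define $\tilde V=\mathsf R\,(V\circ\iota)$ on $\{0<\rho<\rho_0\}$. Since $\nabla\iota=\mathsf R+O(\rho)$,
$$
\nabla\tilde V=\mathsf R\,(\nabla V\circ\iota)\,\mathsf R+O\big(\rho\,|\nabla V\circ\iota|+|V\circ\iota|\big).
$$
Conjugation by $\mathsf R$ preserves the trace of a matrix and the norm of its antisymmetric part. Hence, by \eqref{int}, $\dv\tilde V$ and $\curl\tilde V$ are bounded in $L^2$ by $C\cD$.

Let $\psi(\rho)$ be a cutoff that equals $1$ for $\rho\le\rho_0/2$ and vanishes near $\rho_0$. Define, on $\Omega^+$,
$$
Y=\psi\,\big(V/\ell^+-\tilde V/\ell^-\big),\qquad Z=\psi\,(V+\tilde V).
$$
For both fields, the right side of \eqref{gaff} is at most $C\cD^2$. On $\Sigma$,
$$
Y\cdot\bar\tv_i=X_i,\qquad Y\cdot\bar N=X_*,\qquad Z\cdot\bar N=X_0.
$$
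Thus \eqref{gaff} for $Y$, with the trace theorem, gives \eqref{dcb}.

Finally, we bound the boundary integral in \eqref{gaff} by the duality between $H^{1/2}$ and $H^{-1/2}$. This gives
$$
\|Y\|_{H^1}\le C\Big(\cD+\sum_{i=1}^n|X_i|_{1/2}\Big),\qquad \|Z\|_{H^1}\le C\big(\cD+|X_0|_{1/2}\big).
$$
The fields $\psi V$ and $\psi\tilde V$ are constant linear combinations of $Y$ and $Z$. Together with \eqref{int}, this proves \eqref{dca}.
\end{proof}

\end{document}
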